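\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{\bfseries Solving the functional equation\\ of the elliptic SOS model by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Galleas' theorem that the partition function of the elliptic SOS model with domain wall boundaries is determined by a linear functional equation and equals a multiple contour integral. On the $L\times L$ lattice the equation is solved by $L$ substitutions, which give uniqueness and the explicit solution together. The proof needs no interpolation, no asymptotics and no recursion in the lattice size.

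\medskip
\noindent Keywords: Elliptic SOS model, Functional equations, Domain wall boundaries
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The elliptic Solid-on-Solid (SOS) model comes from Baxter's work on the eight-vertex model \cite{Baxter}. Its weights depend on a dynamical parameter, and they satisfy the dynamical Yang-Baxter equation on which Felder built the theory of elliptic quantum groups \cite{Felder}. Domain wall boundaries go back to Korepin \cite{Korepin}, who characterised the corresponding six-vertex partition function by a recursion in the lattice size. Izergin solved this recursion by a determinant \cite{Izergin}.

For the elliptic SOS model, Rosengren \cite{Rosengren} and Pakuliak, Rubtsov and Silantyev \cite{PRS} expressed the domain wall partition function as a sum over permutations. Rosengren's proof, the shortest we know, follows the Izergin-Korepin method. One shows that the partition function and the proposed sum are symmetric theta-functions of the same order and norm, checks that both obey Korepin's recursion, and concludes by elliptic interpolation.

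Galleas \cite{Galleas} later found a linear functional equation for the partition function at fixed lattice size $L$, and showed that it determines that function as a multiple contour integral. The equation is quick to derive, and the work lies in solving it. In \cite{Galleas} one restricts to theta-functions of order $L$, locates special zeroes, factors them out, and recognises in the quotient a solution for size $L-1$. The case $L=1$ and the normalisation require separate arguments. Lamers \cite{Lamers15,Lamers18} developed this reduction in $L$ further for the six-vertex model and for models with a reflecting end, and remarked that it is more involved than the Izergin-Korepin analysis \cite[Section 3]{Lamers18}.

Here we show that the reduction can be omitted. The equation has one spare variable. When that variable is set to a shifted inhomogeneity $\mu_n-\gamma$, the equation replaces one argument of the unknown function by $\mu_n-\gamma$, and \emph{it never removes an argument that has already been replaced in this way}. After $L$ substitutions no free argument is left. Every continuous solution is therefore a multiple of one explicit sum, whose terms record the order in which the arguments were replaced.

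The first of these substitutions already appears in \cite[Section 3.2]{Lamers18}, where it starts the reduction to size $L-1$. Related ideas are familiar from the algebraic Bethe ansatz. Products of diagonal monodromy entries at the inhomogeneities are used to compute correlation functions in \cite{KMT}, and domain wall partition functions occur as coefficients in multiple action formulae, see for instance \cite{KS}. The six-vertex sum over permutations was derived from the commutation relations in \cite{BPZ}, through a recursion in $L$. Our contribution is the observation that repeating the substitution at fixed $L$ solves the functional equation completely. The derivation of the equation itself follows \cite{Galleas}, and we include it in full.

Section~\ref{sec:model} defines the model and states the two facts we quote, namely the addition rule for theta-functions and the dynamical Yang-Baxter equation. The functional equation is derived in Section~\ref{sec:fun}. The main theorem is stated and proved in Section~\ref{sec:sol}, and Section~\ref{sec:concl} contains some final comments. A routine induction is written out in Appendix~\ref{sec:app}.

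\section{Algebraic description of the model}
\label{sec:model}

We use the conventions of \cite{Galleas}, so that the formulae can be compared directly.

\paragraph{Notation.} Fix $\tau$ with $\mathrm{Im}\,\tau>0$ and let $f(\lambda)=\frac12\Theta_1(\ii\lambda,\tau)$, where $\Theta_1$ is the Jacobi theta-function with nome $e^{\ii\pi\tau}$. The function $f$ is odd and entire, and its zeroes are simple and form the lattice $\Lambda=\ii\pi(\mathbb{Z}+\tau\mathbb{Z})$. Writing $f(x\pm y)=f(x+y)f(x-y)$, we have the addition rule \cite{WW}
\begin{equation}
\label{add}
f(z_1\pm z_2)f(z_3\pm z_4)-f(z_1\pm z_3)f(z_2\pm z_4)=f(z_1\pm z_4)f(z_3\pm z_2)\;.
\end{equation}
The anisotropy $\gamma$ and the inhomogeneities $\mu_1,\dots,\mu_L$ are complex parameters. The dynamical parameter $\theta$ always lies outside $\Lambda+\gamma\mathbb{Z}$. We abbreviate
\begin{equation}
\lambda_{ij}=\lambda_i-\lambda_j\;,\qquad \nu_j=\mu_j-\gamma\;,\qquad g(\lambda)=\frac{f(\lambda+\gamma)}{f(\lambda)}\;.
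\end{equation}

\paragraph{Statistical weights.} Let $\mathbb{V}=\mathbb{C}^2$ have basis $\ket{+},\ket{-}$, and let $\hat h\ket{\pm}=\pm\ket{\pm}$. In the basis $++,+-,-+,--$ of $\mathbb{V}\otimes\mathbb{V}$ define
\begin{equation}
\label{rmat}
\cR(\lambda,\theta)=\begin{pmatrix} a&0&0&0\\ 0&b_+&c_+&0\\ 0&c_-&b_-&0\\ 0&0&0&a\end{pmatrix},
\qquad
\begin{aligned}
a&=f(\lambda+\gamma)\;,\\
b_s&=f(\lambda)f(\theta-s\gamma)/f(\theta)\;,\\
c_s&=f(\gamma)f(\theta-s\lambda)/f(\theta)\;,
\end{aligned}
\end{equation}
where $s=\pm$. This matrix commutes with $\hat h_1+\hat h_2$ and satisfies the dynamical Yang-Baxter equation (\cite{Baxter,Felder}; see \cite[Section 2.1]{Lamers15} for this form)
\begin{multline}
\label{ybe}
\cR_{12}(\lambda_{12},\theta-\gamma\hat h_3)\,\cR_{13}(\lambda_{13},\theta)\,\cR_{23}(\lambda_{23},\theta-\gamma\hat h_1)\\
=\cR_{23}(\lambda_{23},\theta)\,\cR_{13}(\lambda_{13},\theta-\gamma\hat h_2)\,\cR_{12}(\lambda_{12},\theta)\;.
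\end{multline}
Inside an argument, $\hat h_k$ stands for the value of the spin in the $k$-th tensor factor.

\paragraph{Monodromy matrix.} Put $\hat\theta_j=\theta-\gamma\sum_{k=j+1}^L\hat h_k$. On $\mathbb{V}_a\otimes\mathbb{V}_1\otimes\dots\otimes\mathbb{V}_L$ consider
\begin{equation}
\label{mono}
\cT_a(\lambda,\theta)=\cR_{a1}(\lambda-\mu_1,\hat\theta_1)\cdots\cR_{aL}(\lambda-\mu_L,\hat\theta_L)
=\begin{pmatrix}A(\lambda,\theta)&B(\lambda,\theta)\\ C(\lambda,\theta)&D(\lambda,\theta)\end{pmatrix}_{\!a}.
\end{equation}
Spin conservation and one application of \eqref{ybe} at each site give Felder's relation
\begin{equation}
\label{rtt}
\cR_{ab}(\lambda_{12},\hat\theta_0)\,\cT_a(\lambda_1,\theta)\,\cT_b(\lambda_2,\theta-\gamma\hat h_a)
=\cT_b(\lambda_2,\theta)\,\cT_a(\lambda_1,\theta-\gamma\hat h_b)\,\cR_{ab}(\lambda_{12},\theta)\;.
\end{equation}

\paragraph{Partition function.} Let $\ket{0}=\ket{+}^{\otimes L}$, $\ket{\bar 0}=\ket{-}^{\otimes L}$ and
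\begin{equation}
Y_\theta(\lambda_1,\dots,\lambda_k)=B(\lambda_1,\theta+\gamma)B(\lambda_2,\theta+2\gamma)\cdots B(\lambda_k,\theta+k\gamma)\;.
\end{equation}
The partition function with domain wall boundaries is
\begin{equation}
\label{Z}
Z_\theta(\lambda_1,\dots,\lambda_L)=\bra{\bar 0}Y_\theta(\lambda_1,\dots,\lambda_L)\ket{0}\;.
\end{equation}
It is a polynomial in the weights, and hence entire in the $\lambda_j$ and the $\mu_j$.

\section{The functional equation}
\label{sec:fun}

The equation arises when an operator $A$ is inserted in \eqref{Z} and made to act first to the left and then to the right.

\paragraph{Commutation relations.} Take the entries of \eqref{rtt} in $\mathbb{V}_a\otimes\mathbb{V}_b$ with row $++$ and columns $--$ and $-+$. They give
\begin{align}
B(\lambda_1,\theta)B(\lambda_2,\theta+\gamma)&=B(\lambda_2,\theta)B(\lambda_1,\theta+\gamma)\;,\label{BB}\\
a\,B(\lambda_1,\theta)A(\lambda_2,\theta+\gamma)&=b_-\,A(\lambda_2,\theta)B(\lambda_1,\theta-\gamma)+c_+\,B(\lambda_2,\theta)A(\lambda_1,\theta+\gamma)\;,\label{AB}
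\end{align}
with the weights evaluated at $(\lambda_{12},\theta)$. By \eqref{BB} the operator $Y_\theta$ is symmetric in its arguments. Repeated use of \eqref{AB} yields the usual formula of the algebraic Bethe ansatz \cite{FV}, which we prove in Appendix~\ref{sec:app}:
\begin{equation}
\label{AY}
A(\lambda_0,\theta+\gamma)Y_{\theta-\gamma}(\lambda_1,\dots,\lambda_k)
=\sum_{i=0}^k K_i^{(k)}\,Y_\theta(\lambda_0,\dots,\widehat{\lambda_i},\dots,\lambda_k)\,A(\lambda_i,\theta+(k+1)\gamma)\;.
\end{equation}
Here $\lambda_0,\dots,\lambda_k$ are distinct modulo $\Lambda$, the argument $\widehat{\lambda_i}$ is omitted, and
\begin{equation}
\label{K}
K_i^{(k)}=\frac{f(\theta+\gamma+\lambda_{0i})}{f(\theta+(k+1)\gamma)}\;
\frac{\prod_{j=1}^k f(\lambda_{ji}+\gamma)}{\prod_{j=0,\,j\neq i}^k f(\lambda_{ji})}\;.
\end{equation}

\paragraph{Action on the boundary states.} Since $A$ conserves the total spin, $\ket{0}$ and $\bra{\bar 0}$ are eigenvectors. For $\ket{0}$ every site contributes a weight $a$. For $\bra{\bar 0}$ the site $j$ contributes $b_+(\lambda-\mu_j,\theta+(L-j)\gamma)$, and the product telescopes. Thus
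\begin{equation}
\label{vac}
\begin{aligned}
A(\lambda,\theta)\ket{0}&=\prod_{j=1}^L f(\lambda-\nu_j)\,\ket{0}\;,\\
\bra{\bar 0}A(\lambda,\theta+\gamma)&=\frac{f(\theta)}{f(\theta+L\gamma)}\prod_{j=1}^L f(\lambda-\mu_j)\,\bra{\bar 0}\;.
\end{aligned}
\end{equation}

\paragraph{The equation.} Placing \eqref{AY} with $k=L$ between $\bra{\bar 0}$ and $\ket{0}$, we find that $W=Z$ satisfies
\begin{equation}
\label{FE}
M_0\,W_{\theta-\gamma}(\lambda_1,\dots,\lambda_L)+\sum_{i=0}^L N_i\,W_\theta(\lambda_0,\dots,\widehat{\lambda_i},\dots,\lambda_L)=0\;,
\end{equation}
where
\begin{equation}
\label{MN}
M_0=\frac{f(\theta)}{f(\theta+L\gamma)}\prod_{j=1}^L f(\lambda_0-\mu_j)\;,\qquad
N_i=-K_i^{(L)}\prod_{j=1}^L f(\lambda_i-\nu_j)\;.
\end{equation}
This is the functional equation of \cite{Galleas}.

By a \emph{solution} we mean a family of continuous functions $W_\theta\colon\mathbb{C}^L\to\mathbb{C}$ obeying \eqref{FE} whenever $\lambda_0,\dots,\lambda_L$ are distinct modulo $\Lambda$. The index $\theta$ may run over any set of admissible values that is stable under $\theta\mapsto\theta\pm\gamma$. We assume no symmetry, no quasi-periodicity and no regularity in $\theta$.

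\section{Solution of the equation}
\label{sec:sol}

The result is expressed through the functions
\begin{align}
\phi_n(\lambda)&=f(\gamma)\,\frac{f(\theta+n\gamma+\mu_n-\lambda)}{f(\theta+n\gamma)}\prod_{j=1}^{n-1}f(\lambda-\mu_j)\prod_{j=n+1}^L f(\lambda-\mu_j+\gamma)\;,\label{phi}\\
S_\theta(\lambda_1,\dots,\lambda_L)&=\sum_{\sigma\in\mathcal{S}_L}\;\prod_{n=1}^L\phi_n(\lambda_{\sigma(n)})\prod_{1\le n<m\le L}g(\lambda_{\sigma(m)}-\lambda_{\sigma(n)})\;,\label{S}
\end{align}
where $\mathcal{S}_L$ is the symmetric group, and the constant
\begin{equation}
\Delta=\prod_{i,j=1}^L f(\mu_i-\mu_j+\gamma)\;.
\end{equation}

\paragraph{Theorem.} {\itshape The partition function is a solution of \eqref{FE}. Moreover:
\begin{enumerate}
\item[(i)] $Z_\theta=S_\theta$ whenever $\lambda_1,\dots,\lambda_L$ are distinct modulo $\Lambda$.
\item[(ii)] If $\Delta\neq0$, the solutions of \eqref{FE} are exactly the functions $\Omega(\theta)Z_\theta$ with $\Omega(\theta+\gamma)=\Omega(\theta)$, and $Z$ is the only solution with $W_\theta(\mu_1,\dots,\mu_L)=\Delta$.
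\item[(iii)] Let $\Gamma$ be the positively oriented, piecewise smooth boundary of a bounded open set which contains $\lambda_1,\dots,\lambda_L$ and whose closure contains no point $\lambda_j+\omega$ with $0\neq\omega\in\Lambda$. Then
\begin{equation}
\label{int}
Z_\theta(\lambda_1,\dots,\lambda_L)=\oint_\Gamma\!\cdots\!\oint_\Gamma\frac{H(w_1,\dots,w_L)}{\prod_{n,j=1}^L f(w_n-\lambda_j)}\prod_{n=1}^L\frac{\dd w_n}{2\pi\ii}\;,
\end{equation}
where
\begin{equation}
\label{H}
H(w_1,\dots,w_L)=f'(0)^L\prod_{n=1}^L\phi_n(w_n)\prod_{1\le n<m\le L}f(w_m-w_n+\gamma)f(w_n-w_m)\;.
\end{equation}
\end{enumerate}}

Formulae \eqref{S} and \eqref{H} are those of \cite{Galleas}. To match the integrand, write $f(w_n-w_m)f(w_m-\mu_n)=f(w_m-w_n)f(\mu_n-w_m)$ for each $n<m$. The condition $\Delta\ne0$ in (ii) makes precise the genericity left implicit in \cite{Galleas}, where factors of $\Delta$ occur as denominators. It allows the inhomogeneities to coincide.

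The first assertion of the theorem was proved in Section~\ref{sec:fun}. We now prove the rest.

\paragraph{The substitutions.} Suppose that $\Delta\neq0$ and let $W$ be any solution. Fix $\theta$, and fix $\lambda_1,\dots,\lambda_L$ distinct from one another and from all $\nu_j$ modulo $\Lambda$. For a subset $J\subseteq\{1,\dots,L\}$ with $L-r$ elements put
\begin{equation}
W[J]=W_{\theta+r\gamma}(\nu_r,\dots,\nu_1,\lambda_J)\;,
\end{equation}
where $\lambda_J$ lists the $\lambda_j$ with $j\in J$ in order of increasing index. The full set gives $W_\theta(\lambda_1,\dots,\lambda_L)$, while $W[\emptyset]$ does not depend on the $\lambda_j$.

Let $1\le n\le L$ and $|J|=L-n+1$. Write down \eqref{FE} with dynamical parameter $\theta+n\gamma$ and with the $L+1$ variables
\begin{equation}
\label{point}
(\nu_n,\nu_{n-1},\dots,\nu_1,\lambda_J)\;,
\end{equation}
so that $\nu_n$ takes the place of $\lambda_0$. There are three kinds of terms.

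\begin{enumerate}
\item The first term is $W[J]$ times
\[
\frac{f(\theta+n\gamma)}{f(\theta+(L+n)\gamma)}\prod_{j=1}^L f(\nu_n-\mu_j)\;.
\]
This number does not depend on $J$ or on the $\lambda_j$, and it is non-zero because $\Delta\neq0$.

\item A term of the sum which omits some $\nu_r$ vanishes, since by \eqref{MN} its coefficient contains the factor $\prod_j f(\nu_r-\nu_j)=0$.

If some inhomogeneities coincide modulo $\Lambda$, we reach \eqref{point} as a limit, replacing each variable $\nu_r$ by $\nu_r+r\varepsilon$. When exactly $m$ of the $\mu_j$ are congruent to $\mu_r$, the factor just mentioned is $O(\varepsilon^m)$, and the denominator in \eqref{K} vanishes to order at most $m-1$. So the term still tends to zero. The terms of the other two kinds are continuous at $\varepsilon=0$.

\item The term which omits $\lambda_i$, for $i\in J$, is $W[J\setminus\{i\}]$ times
\[
-\frac{f(\gamma)f(\theta+n\gamma+\mu_n-\lambda_i)}{f(\theta+(L+n+1)\gamma)}\,
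\frac{\prod_{j<n}f(\mu_j-\lambda_i)}{\prod_{j\le n}f(\nu_j-\lambda_i)}
\prod_{j=1}^L f(\lambda_i-\nu_j)\prod_{j\in J\setminus\{i\}}g(\lambda_{ji})\;.
\]
The factors $f(\lambda_i-\nu_j)$ with $j\le n$ cancel, and this coefficient becomes
\[
\frac{f(\theta+n\gamma)}{f(\theta+(L+n+1)\gamma)}\;\phi_n(\lambda_i)\prod_{j\in J\setminus\{i\}}g(\lambda_{ji})\;.
\]
\end{enumerate}
The equation therefore reads
\begin{equation}
\label{step}
W[J]=\kappa_n\sum_{i\in J}\phi_n(\lambda_i)\Bigl(\prod_{j\in J\setminus\{i\}}g(\lambda_{ji})\Bigr)\,W[J\setminus\{i\}]\;,
\end{equation}
with $\kappa_n$ independent of $J$ and of the $\lambda_j$. Apply \eqref{step} for $n=1,\dots,L$ in turn, and call $\sigma(n)$ the index removed at step $n$. The result is
\begin{equation}
\label{prop}
W_\theta(\lambda_1,\dots,\lambda_L)=\Omega(\theta)\,S_\theta(\lambda_1,\dots,\lambda_L)\;,
\end{equation}
where $\Omega(\theta)=\kappa_1\cdots\kappa_L\,W[\emptyset]$ is independent of the $\lambda_j$.

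\paragraph{Normalisation.} To find $\Omega$ for $W=Z$, suppose in addition that the $\mu_j$ are distinct modulo $\Lambda$. Then \eqref{prop} applies at the point $\lambda_j=\mu_j$, where both sides can be read off.

Let $\ket{s_n}=\ket{+}^{\otimes n}\otimes\ket{-}^{\otimes(L-n)}$ and apply $\cT_a(\mu_n,\theta)$ to $\ket{-}_a\otimes\ket{s_n}$. The factors of \eqref{mono} act in the order $j=L,\dots,1$. For $j>n$ both spins are $-$. For $j=n$ they are exchanged, since $\cR(0,\theta)$ is $f(\gamma)$ times the permutation matrix. For $j<n$ both spins are then $+$. Hence, for every $\theta$,
\[
B(\mu_n,\theta)\ket{s_n}=\prod_{j=1}^L f(\mu_n-\mu_j+\gamma)\,\ket{s_{n-1}}\;.
\]
As $\ket{s_L}=\ket{0}$ and $\ket{s_0}=\ket{\bar 0}$, we obtain
\begin{equation}
\label{norm}
Z_\theta(\mu_1,\dots,\mu_L)=\Delta\;.
\end{equation}
This computation is valid for arbitrary $\mu_j$.

On the other hand, $\phi_n(\mu_j)=0$ for $j<n$. A non-zero term of $S_\theta(\mu_1,\dots,\mu_L)$ thus has $\sigma(n)\ge n$ for all $n$, so $\sigma$ is the identity. Since
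\[
\phi_n(\mu_n)\prod_{j<n}g(\mu_n-\mu_j)=\prod_{j=1}^L f(\mu_n-\mu_j+\gamma)\;,
\]
that term also equals $\Delta$. Therefore $\Omega=1$ and $Z_\theta=S_\theta$. Continuity of both sides removes the auxiliary restrictions on $\gamma$, the $\mu_j$ and the $\lambda_j$. This proves (i).

\paragraph{Uniqueness.} Let $\Delta\neq0$. By \eqref{prop}, (i) and continuity, every solution has the form $\Omega(\theta)Z_\theta$. Because $Z$ is itself a solution, equation \eqref{FE} for such a function reduces to
\[
\bigl(\Omega(\theta-\gamma)-\Omega(\theta)\bigr)\,M_0\,Z_{\theta-\gamma}(\lambda_1,\dots,\lambda_L)=0\;.
\]
By \eqref{norm} the function $Z_{\theta-\gamma}$ is not identically zero, so this holds precisely when $\Omega$ has period $\gamma$. Equation \eqref{norm} also gives $\Omega(\theta)=W_\theta(\mu_1,\dots,\mu_L)/\Delta$. This proves (ii).

\paragraph{The contour integral.} First let the $\lambda_j$ be distinct. In each variable $w_n$ the integrand of \eqref{int} has at most simple poles inside $\Gamma$, located at $\lambda_1,\dots,\lambda_L$. Since $H$ vanishes when two of its arguments agree, only the points $w_n=\lambda_{\sigma(n)}$ with $\sigma\in\mathcal{S}_L$ contribute. The residue at such a point is
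\[
\frac{H(w_1,\dots,w_L)}{f'(0)^L\prod_{n\neq m}f(w_n-w_m)}=\prod_{n=1}^L\phi_n(w_n)\prod_{n<m}g(w_m-w_n)\;,
\]
which is the term of \eqref{S} labelled by $\sigma$. So \eqref{int} follows from (i). For fixed $\Gamma$ both sides are continuous in the $\lambda_j$, and the formula persists when some of them coincide. This proves (iii) and completes the proof of the theorem. \hfill$\square$

\section{Concluding remarks}
\label{sec:concl}

The single relation \eqref{step} gives both the uniqueness of the solution and its explicit form, which need not be known beforehand. We never used the quasi-periodicity of $f$. The same proof therefore applies to the trigonometric and rational SOS models, with $f(\lambda)=\sinh\lambda$ or $f(\lambda)=\lambda$ and with $\Lambda$ the zero set of $f$.

Our uniqueness statement differs from the discussion in \cite{Galleas} in two ways. It covers all continuous solutions, so symmetry and the theta-function property in the $\lambda_j$ become consequences of the equation. It also displays a periodic factor $\Omega(\theta)$ in place of an overall constant. This factor cannot be avoided, as the solution $e^{2\pi\ii\theta/\gamma}Z_\theta$ shows. It is fixed by the exact value \eqref{norm}, which replaces the asymptotic normalisation of \cite{Galleas} and leads to the same formula for $Z_\theta$.

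\appendix

\section{Moving $A$ through a product of $B$ operators}
\label{sec:app}

We prove \eqref{AY} by induction on the number $k$ of operators, with $L$ fixed. Replace $(\lambda_2,\theta)$ by $(\lambda_0,\theta+\gamma)$ in \eqref{AB} and divide by $b_-$. With $t=\theta+\gamma$ this gives
\begin{equation}
\label{AB1}
A(\lambda_0,t)B(\lambda_1,\theta)=\alpha\,B(\lambda_1,t)A(\lambda_0,t+\gamma)+\beta\,B(\lambda_0,t)A(\lambda_1,t+\gamma)\;,
\end{equation}
where
\[
\alpha=\frac{f(t)f(\lambda_{10}+\gamma)}{f(t+\gamma)f(\lambda_{10})}\;,\qquad
\beta=\frac{f(\gamma)f(t+\lambda_{01})}{f(t+\gamma)f(\lambda_{01})}\;.
\]
This is the case $k=1$.

For $k>1$ write $Y_{\theta-\gamma}(\lambda_1,\dots,\lambda_k)=B(\lambda_1,\theta)Y_\theta(\lambda_2,\dots,\lambda_k)$ and use \eqref{AB1}. Apply the induction hypothesis, with $\theta+\gamma$ in place of $\theta$, to each of the two terms. Since $Y_\theta$ is symmetric, the result is a combination of the operators on the right of \eqref{AY}. The coefficients for $i=0$ and $i=1$ are
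\[
\frac{\alpha\,f(t+\gamma)}{f(t+k\gamma)}\prod_{j=2}^k g(\lambda_{j0})=K_0^{(k)}\;,\qquad
\frac{\beta\,f(t+\gamma)}{f(t+k\gamma)}\prod_{j=2}^k g(\lambda_{j1})=K_1^{(k)}\;.
\]
For $i\ge2$ both terms contribute. Put $x=\lambda_{0i}$ and $y=\lambda_{1i}$, and remove the common factor $f(\gamma)f(t+k\gamma)^{-1}\prod_{j\ge2,\,j\neq i}g(\lambda_{ji})$. It remains to check that
\[
\alpha\,\frac{f(t+\gamma+x)}{f(x)}+\beta\,\frac{f(t+\gamma+y)}{f(y)}=\frac{f(t+x)f(y+\gamma)}{f(x)f(y)}\;.
\]
After clearing denominators this becomes
\begin{multline*}
f(t+\gamma+x)f(t)f(y-x+\gamma)f(y)-f(t+\gamma+y)f(t+x-y)f(\gamma)f(x)\\
=f(t+\gamma)f(t+x)f(y+\gamma)f(y-x)\;,
\end{multline*}
which is the addition rule \eqref{add} with $z_2=\frac12(\gamma+x)$, $z_4=\frac12(\gamma-x)$, $z_1=t+z_2$ and $z_3=y+z_4$.

\end{document}
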